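\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ez}{\e\Z^N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\spt}{spt}

\title[Discrete diffusion/redistancing without barriers]{Convergence of discrete
diffusion/redistancing schemes without discrete barriers}
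\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the fully discrete diffusion/redistancing schemes of
Chambolle, De Gennaro and Morini converge to the mean curvature flow. A variance
inequality for the squared distance replaces the discrete comparison principle and
all estimates on the motion of discrete balls. The argument covers the explicit
scheme, general kernels and the nonlinear variant, and it needs no lower bound on
the time step $h$ in terms of the space step $\e$.
\end{abstract}
\maketitle

\section{Introduction}

We study an approximation of the mean curvature flow on the grid $\ez$ in which a
signed distance function is repeatedly averaged with a kernel $K$ and then turned
back into a distance function. The second moment of $K$ determines the time step $h$.

Methods of this kind descend from the thresholding algorithm of Merriman, Bence and
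Osher~\cite{MBO}. Versions using distance functions were proposed in~\cite{KN,ERT},
and the time-discrete algorithm was analysed in~\cite{IK}. Discretising space as well
is delicate: thresholding, for instance, can pin the interface when $h$ is small
compared with $\e$~\cite{MY}. Chambolle, De Gennaro and Morini~\cite{CDM} obtained a
fully discrete convergence theorem by using the redistancing of their earlier
work~\cite{CDMc}. Their main result concerns the explicit Euler
scheme~\cite[Theorem~2.3]{CDM}. They extend it to general kernels
\cite[Theorems~4.1 and~4.6]{CDM} and to a nonlinear scheme~\cite[Theorem~5.4]{CDM},
in the regime $h\gtrsim\e^2$.

The difficult point in~\cite{CDM} is to control the iterates in time. This is done by
showing that the scheme is monotone and comparing with discrete balls, much as
in~\cite{CMP,CDMc}, or more recently in~\cite{ACM} for a nonlocal flow. The motion of
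a ball is estimated separately for each of the three schemes. Each estimate requires
the redistancing error on a cone to be $O(\e^2)$, and adding up these errors leads to
the condition $h\gtrsim\e^2$.

We show that this whole part of the argument can be omitted. Redistancing moves every
value away from zero, so it can only increase $w=\max\{d,0\}^2$. Averaging commutes
with squaring up to a variance, which is at most $2Nh$ for a $1$-Lipschitz function.
Consequently the iterates satisfy the \emph{linear} inequality
\begin{equation}\label{eq:key}
  K*w^k\le w^{k+1}+2Nh
\end{equation}
at \emph{every} node, including those at the interface. Iterating it gives the control
in time (Lemma~\ref{lem:time}). Neither the monotonicity nor the accuracy of the
redistancing enters, and there is no error to add up. We recover in this way the
theorems of~\cite{CDM} listed above, without the restriction $h\gtrsim\e^2$.

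The use of squared distances for the mean curvature flow goes back to De Giorgi and to
Ambrosio and Soner~\cite{AS}. For continuous flows, a bound like that of
Lemma~\ref{lem:time} is proved with a barrier in~\cite[Lemma~3.2]{CMP}. What we add is
\eqref{eq:key} and its use for these schemes. The remaining steps are shortened forms
of known arguments: the elementary properties of the redistancing come
from~\cite{CDMc,CDM}, the selection argument is of Helly type as
in~\cite[Proposition~4.4]{CMP}, and consistency is checked against test functions as
in~\cite{CDM}. For the last step we keep the test functions on $\R^N$, which removes
the need for the Poisson summation estimates of~\cite[Appendix~A]{CDM}. All these steps
are proved here. As in~\cite{CDM}, we quote the comparison theory of the continuous
flow, and it serves only to identify the limit when the flow is unique.

Section~\ref{sec:algo} describes the scheme and states the theorem, which is proved in
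Section~\ref{sec:conv}. Section~\ref{sec:nonlin} treats the nonlinear scheme, and
Section~\ref{sec:remarks} contains some final comments.

\section{The algorithm}\label{sec:algo}

We write $a_\pm=\max\{\pm a,0\}$, and agree that $\inf\emptyset=+\infty$ and
$\sup\emptyset=-\infty$. A function on $\ez$ is called $1$-Lipschitz if
$|u(i)-u(j)|\le|i-j|$ for all nodes $i,j$, or if it is one of the constants
$\pm\infty$. We extend functions on $\ez$ to $\R^N$ by making them constant on each
cube $i+[0,\e)^N$.

\subsection{Redistancing on the grid}

For $Y\subset\ez$ let $T_Yf(i)=\inf_{j\in Y}(f(j)+|i-j|)$. The two redistancing
operators of~\cite{CDMc,CDM} act on a $1$-Lipschitz function $u$ by
\[
  \sd^+[u]=-T_{\{u\ge0\}}\big(-T_{\{u<0\}}u\big),\qquad \sd^-[u]=-\sd^+[-u].
\]
We denote either one by $\sd$. We set $Z=\{u<0\}$ in the first case and
$Z=\{u\le0\}$ in the second, and $Z^c=\ez\setminus Z$.

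\begin{lemma}\label{lem:sd}
If $u$ is $1$-Lipschitz, then so is $d=\sd[u]$, and on $\ez$
\begin{gather}
  d_+\ge u_+,\qquad d_-\ge u_-,\label{eq:push}\\
  \dist(\cdot,Z)-2\sqrt N\e\le d_+\le\dist(\cdot,Z),\qquad
  \dist(\cdot,Z^c)-2\sqrt N\e\le d_-\le\dist(\cdot,Z^c).\label{eq:dist}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry we consider $\sd^+$. If $Z$ or $Z^c$ is empty, then $d\equiv+\infty$ or
$d\equiv-\infty$ respectively and the claims hold, so we assume that neither is.

Let $Y\neq\emptyset$, and let $f$ be $1$-Lipschitz with $f\le0$ on $Y$ and $f\ge0$
elsewhere. Then $T_Yf$ is $1$-Lipschitz and $T_Yf\ge f$, with equality on $Y$. For
$i\notin Y$ and $\rho=\dist(i,Y)$ we claim that $\rho-2\sqrt N\e\le T_Yf(i)\le\rho$.
The upper bound is clear, and so is the lower one if $\rho\le\sqrt N\e$. Otherwise,
given $j\in Y$, let $l$ be a node nearest to the point of the segment $[i,j]$ at
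distance $\rho-\sqrt N\e$ from $i$. Then $|l-i|<\rho$, so $f(l)\ge0$ and
\[
  f(j)\ge-|l-j|\ge-|i-j|+\rho-2\sqrt N\e,
\]
which proves the claim. The lemma follows by applying these facts first to
$(Y,f)=(Z,u)$ and then to $(Y,f)=(Z^c,-T_Zu)$.
\end{proof}

\subsection{The scheme and the main result}

As in~\cite{CDM}, we consider kernels $K=(K^\e_j)_{j\in\ez}$ such that, as $\e\to0$,
\begin{gather}
  K_j=K_{-j}\ge0,\qquad \sum_jK_j=1,\qquad
  0<h:=\frac1{2N}\sum_j|j|^2K_j\to0,\label{eq:K1}\\
  m^\e(\xi):=\frac1h\sum_jK_j\big(1-\cos(2\pi j\cdot\xi)\big)\to4\pi^2|\xi|^2
  \quad\text{for all }\xi\in\R^N.\label{eq:K2}
\end{gather}
We write $K*f(x)=\sum_jK_jf(x-j)$, an operation which commutes with the extension
from $\ez$ to $\R^N$. The explicit Euler scheme corresponds to
\[
  K=(1-\theta)\delta_0+\frac\theta{2N}\sum_{n=1}^N(\delta_{\e e_n}+\delta_{-\e e_n}),
  \qquad 0<\theta\le1.
\]
Here $h=\theta\e^2/(2N)$ and $m^\e(\xi)=2\e^{-2}\sum_n(1-\cos(2\pi\e\xi_n))$, so
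\eqref{eq:K1} and~\eqref{eq:K2} hold.

Let $E^0\subset\R^N$ be closed and let $F^0$ be the closure of its complement. Starting
from a $1$-Lipschitz function $u^0$ on $\ez$, the scheme is
\begin{equation}\label{eq:scheme}
  d^0=\sd[u^0],\qquad d^{k+1}=\sd[K*d^k],\qquad d^\e(x,t):=d^{[t/h]}(x).
\end{equation}
It is well defined because averaging preserves the $1$-Lipschitz property. The initial
datum is only required to satisfy
\begin{equation}\label{eq:init}
  \liminf_{\e\to0}d^\e(x,0)>0\ \text{ for }x\notin E^0,\qquad
  \limsup_{\e\to0}d^\e(x,0)<0\ \text{ for }x\notin F^0.
\end{equation}
By~\eqref{eq:dist} this holds for the choice in~\cite{CDM}, where $u^0$ is negative at
the nodes whose cube meets $E^0$ and positive at the others.

\begin{theorem}\label{th:main}
Assume \eqref{eq:K1}, \eqref{eq:K2} and~\eqref{eq:init}. Every sequence $\e\to0$ has a
subsequence along which $d^\e(\cdot,t)\to d(\cdot,t)$ locally uniformly for all but
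countably many $t\ge0$, where $d$ takes values in $[-\infty,+\infty]$. The sets
$E=\{d\le0\}$ and $F=\{d\ge0\}$ are superflows starting from $E^0$ and $F^0$, and
\begin{equation}\label{eq:limdist}
  d_+(\cdot,t)=\dist(\cdot,E(t)),\qquad d_-(\cdot,t)=\dist(\cdot,F(t))
  \qquad\text{for all }t\ge0.
\end{equation}
If the mean curvature flow from $E^0$ is unique, then $E$ is this flow and, for all but
countably many $t$, the whole family $d^\e(\cdot,t)$ converges locally uniformly to the
signed distance function to $E(t)$.
\end{theorem}

Superflows and uniqueness are understood as in~\cite{CDM}; the definitions are
recalled next.

\section{Proof of convergence}\label{sec:conv}

\subsection{Generalized flows}\label{sec:flows}

The following notion, from~\cite{CMP}, is a distributional form of
Soner's~\cite{Soner}.

\begin{definition}\label{def:super}
A closed set $E\subset\R^N\times[0,+\infty)$, with time sections $E(t)$, is a
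\emph{superflow} starting from $E^0$ if
\begin{itemize}
\item[(a)] $E(0)\subset E^0$;
\item[(b)] $E(s)=\emptyset$ implies $E(t)=\emptyset$ for $t>s$;
\item[(c)] $t\mapsto E(t)$ is left-continuous in the Kuratowski sense, that is,
  $t\mapsto\dist(x,E(t))$ is left-continuous for every $x$;
\item[(d)] the function $(x,t)\mapsto\dist(x,E(t))$ is a distributional supersolution
  of the heat equation in $(\R^N\times(0,T^*))\setminus E$, where
  $T^*=\inf\{t:E(t)=\emptyset\}$.
\end{itemize}
\end{definition}

The upper bound on the Laplacian of the distance which is also required in~\cite{CMP}
is automatic here, since $\Delta\dist\le(N-1)/\dist$.

Let $U$ be the (continuous) level set solution of the mean curvature flow whose initial
datum $U^0$ is the signed distance to $E^0$, truncated at $\pm1$. For the last
assertion of Theorem~\ref{th:main} only, we use two known facts, see
\cite[Theorem~3.3 and Corollary~4.6]{CMP} and \cite[Theorem~4.8]{CMNP}; they are
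collected in~\cite[Section~2]{CDMc}.
\begin{itemize}
\item[(F1)] For every $\lambda$, the sets $\{U\le\lambda\}$ and $\{U\ge\lambda\}$ are
  the largest superflows starting from $\{U^0\le\lambda\}$ and $\{U^0\ge\lambda\}$.
\item[(F2)] Two superflows which start at positive distance from each other never meet.
\end{itemize}
Uniqueness of the flow from $E^0$ means the absence of fattening, as
in~\cite[Section~4.4]{CDM} and~\cite[Section~2]{CDMc}:
\begin{equation}\label{eq:nofat}
  \overline{\{U<0\}}=\{U\le0\},\qquad\overline{\{U>0\}}=\{U\ge0\},
\end{equation}
with closures taken in space-time. The flow is then $\{U\le0\}$.

\subsection{Control in time}

In this subsection and the next two we consider, for each $\e$, any sequence
$(v^k)_{k\ge0}$ of functions on $\ez$ such that
\begin{equation}\label{eq:H}
  v^k\text{ is $1$-Lipschitz},\qquad v^{k+1}_+\ge(K*v^k)_+,\qquad v^{k+1}_-\ge(K*v^k)_-.
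\end{equation}
By Lemma~\ref{lem:sd}, $(d^k)$ is such a sequence. Note that \eqref{eq:H} is invariant
under $v^k\mapsto-v^k$. We set $\omega(s)=\sqrt{8Ns}$.

\begin{lemma}\label{lem:time}
If \eqref{eq:K1} and~\eqref{eq:H} hold, then
$v^k_\pm\le v^{k+n}_\pm+\omega(nh)$ for all $k,n\ge0$.
\end{lemma}

\begin{proof}
It suffices to treat the positive parts. We first prove~\eqref{eq:key} for
$w^k=(v^k_+)^2$. It is trivial if $v^k\equiv\pm\infty$. Otherwise fix a node $i$ and
let $a=K*v^k(i)$. For every real $b$ we have $b_+\le|a_++(b-a)|$. Take $b=v^k(i-j)$,
square, and average over $j$. The cross term vanishes by the choice of $a$, and the
mean minimises the mean square deviation, so
\[
  K*w^k(i)\le a_+^2+\sum_jK_j\big(v^k(i-j)-a\big)^2
  \le a_+^2+\sum_jK_j\big(v^k(i-j)-v^k(i)\big)^2\le w^{k+1}(i)+2Nh.
\]
Let $P$ be the $n$-fold convolution of $K$. Iterating, we get
$P*w^k\le w^{k+n}+2Nnh$. Also $\sum_j|j|^2P_j=2Nnh$, because $K$ has mean zero. Taking
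the $\ell^2(P)$ norm in $j$ of the inequality $v^k_+(i)\le v^k_+(i-j)+|j|$, we conclude
that
\[
  v^k_+(i)\le\sqrt{w^{k+n}(i)+2Nnh}+\sqrt{2Nnh}\le v^{k+n}_+(i)+\omega(nh).\qedhere
\]
\end{proof}

\subsection{Compactness}

Let $v^\e(x,t)=v^{[t/h]}(x)$. By Lemma~\ref{lem:time}, for $x,y\in\R^N$ and
$0\le s\le t$,
\begin{equation}\label{eq:modeps}
  v^\e_\pm(x,s)\le v^\e_\pm(y,t)+|x-y|+\omega(t-s)+\sqrt N\e+\omega(h).
\end{equation}

\begin{proposition}\label{prop:comp}
There is a function $v$, left-continuous in time and with right limits $v(x,t+)$ in
$[-\infty,+\infty]$, such that along a subsequence $v^\e(\cdot,0)\to v(\cdot,0)$ and
\begin{gather}
  v_\pm(x,s)\le v_\pm(y,t)+|x-y|+\omega(t-s)\qquad\text{for }s\le t,\label{eq:mod}\\
  v_\pm(x,t)\le\liminf v^\e_\pm(x_\e,t_\e)\le\limsup v^\e_\pm(x_\e,t_\e)\le v_\pm(x,t+)
  \qquad\text{if }(x_\e,t_\e)\to(x,t).\label{eq:sandwich}
\end{gather}
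The functions $v_\pm$ are lower semicontinuous. The set
$J=\{t:v(\cdot,t+)\ne v(\cdot,t)\}$ is countable, and $v^\e(\cdot,t)\to v(\cdot,t)$
locally uniformly for $t\notin J$.
\end{proposition}

\begin{proof}
By a diagonal argument and~\eqref{eq:modeps}, we may assume that $v^\e(x,q)$ has a
limit $g(x,q)\in[-\infty,+\infty]$ for every $x\in\R^N$ and every rational $q\ge0$.
This limit satisfies~\eqref{eq:mod} at rational times. In
$g_\pm(x,p)\le g_\pm(x,q)+\omega(q-p)$, let $p<q$ tend to $t$ from the same side, one
after the other. This gives $\limsup\le\liminf$, so $g(x,\cdot)$ has one-sided limits
at every real $t$. Define $v(x,0)=g(x,0)$ and $v(x,t)=g(x,t-)$ for $t>0$. Then $v$ is
left-continuous, $v(x,t+)=g(x,t+)$, and \eqref{eq:mod} holds. These properties make
$v_\pm$ lower semicontinuous.

To obtain~\eqref{eq:sandwich}, use~\eqref{eq:modeps} to compare $v^\e_\pm(x_\e,t_\e)$
with $v^\e_\pm(x,p)$ and $v^\e_\pm(x,q)$, for rational $p<t<q$ (with $p=0$ if $t=0$).
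Then let $\e\to0$, and afterwards $p,q\to t$. Finally, a function of one variable with
one-sided limits everywhere has only countably many jumps, and by~\eqref{eq:mod} every
$t\in J$ is a jump of $v(x,\cdot)$ for some $x\in\Q^N$. So $J$ is countable, and the
convergence for $t\notin J$ follows from~\eqref{eq:sandwich}.
\end{proof}

\subsection{Consistency}

\begin{proposition}\label{prop:cons}
Assume also~\eqref{eq:K2}. If the limit $v$ is positive and locally bounded in an open
set $\Omega\subset\R^N\times(0,+\infty)$, then $\partial_tv\ge\Delta v$ in
$\mathcal D'(\Omega)$.
\end{proposition}

\begin{proof}
Let $0\le\eta\in C_c^\infty(\Omega)$ and let $Q\subset\Omega$ be a compact
neighbourhood of $\spt\eta$. By~\eqref{eq:sandwich}, for small $\e$ we have
$0<v^\e\le C$ on $Q$. Hence $|v^\e(x,t)|\le C'(1+|x|)$ for all $x$, at every time $t$
in the projection of $Q$. Moreover, \eqref{eq:H} gives
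$v^\e(x,t+h)\ge K*v^\e(x,t)$ on $\spt\eta$. Multiplying by $\eta/h$ and integrating,
we find
\[
  \iint v^\e\,\frac{\eta(x,t-h)-\eta(x,t)}h\,dx\,dt\ge\iint v^\e\,L^\e\eta\,dx\,dt,
  \qquad L^\e\eta:=\frac{K*\eta-\eta}h.
\]
Since $v^\e\to v$ almost everywhere, the result follows by dominated convergence once
we know that
\begin{equation}\label{eq:L}
  \sup_t\int_{\R^N}(1+|x|)\,|L^\e\eta-\Delta\eta|\,dx\to0.
\end{equation}
The operator $L^\e$ has symbol $-m^\e$, and $0\le m^\e(\xi)\le4\pi^2N|\xi|^2$ because
$1-\cos s\le s^2/2$. By Fourier inversion in $x$, \eqref{eq:K2} and dominated
convergence,
\[
  \|L^\e\eta-\Delta\eta\|_\infty\le
  \int_{\R^N}\big|m^\e(\xi)-4\pi^2|\xi|^2\big|\,\sup_t|\widehat\eta(\xi,t)|\,d\xi\to0.
\]
Now let $R\ge2$ be so large that $\eta=0$ for $|x|\ge R/2$. If $|x|>R$ and
$\eta(x-j,t)\ne0$, then $|j|\ge R/2$ and $1+|x|\le3|j|$. Therefore
\[
  \int_{|x|>R}(1+|x|)\,|L^\e\eta|\,dx
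  \le\frac{3\|\eta(\cdot,t)\|_{L^1}}h\sum_{|j|\ge R/2}|j|K_j
  \le\frac{12N}R\|\eta(\cdot,t)\|_{L^1}.
\]
Letting $\e\to0$ and then $R\to\infty$ proves~\eqref{eq:L}.
\end{proof}

For the explicit scheme, \eqref{eq:L} is of course just Taylor's formula.

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Apply Proposition~\ref{prop:comp} to $v^k=d^k$ and call the limit $d$.

\smallskip
\noindent\emph{Step 1: the limit is a distance.}
A pointwise limit $f$ of functions $\dist(\cdot,Z_n)$, with $Z_n$ closed, equals
$\dist(\cdot,\{f=0\})$. Indeed, $f$ is $1$-Lipschitz or identically $+\infty$, and if
$f(x)<\infty$, the points of $Z_n$ nearest to $x$ accumulate at a zero of $f$ at
distance $f(x)$ from $x$. Thus \eqref{eq:dist} gives~\eqref{eq:limdist} for $t=0$ and
for $t\notin J$, and left-continuity extends it to all $t$.

\smallskip
\noindent\emph{Step 2: $E$ and $F$ are superflows.}
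The set $E=\{d_+=0\}$ is closed because $d_+$ is lower semicontinuous. Property~(a)
follows from~\eqref{eq:init}, and (c) from the left-continuity of $d$.
Inequality~\eqref{eq:mod} gives~(b), and shows that $d_+$ is locally bounded for
$t<T^*$. Proposition~\ref{prop:cons} then gives~(d). The same argument applied to $-d$
deals with $F$.

\smallskip
\noindent\emph{Step 3: the case of a unique flow.}
By (F1), $E\subset\{U\le0\}$ and $F\subset\{U\ge0\}$. As $E$ and $F$ cover space-time,
it follows that $\{U<0\}\subset E$ and $\{U>0\}\subset F$. Under~\eqref{eq:nofat} we
obtain $E=\{U\le0\}$ and $F=\{U\ge0\}$. Hence $d$ and $J$ do not depend on the
subsequence, and the whole family converges for $t\notin J$.

It remains to check that for such $t$ the set $F(t)$ is the closure of the complement
of $E(t)$, that is, that $d(x,t)<0$ whenever $x$ is the centre of a closed ball
contained in $E(t)$. By (F2), the mean curvature flow of this ball, started at time
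$t$, avoids $\{U\ge\lambda\}$ for every $\lambda>0$. So $F=\overline{\{U>0\}}$ misses
$B_r(x)\times(t,t+r)$ for some $r>0$, and $d(x,t)=d(x,t+)\le-r$. \qed

\begin{remark}
In~\cite[Section~2.2]{CDM} the explicit scheme is started directly from $u^0$, without
a first redistancing. This case is covered too. One Euler step can change the sign of
$u^0$ only at nodes having a neighbour of the opposite sign, so $d^1$
satisfies~\eqref{eq:init} and can serve as initial datum. The resulting shift of time
by $h$ does not affect the limit, by~\eqref{eq:sandwich}.
\end{remark}

\section{Extension: nonlinear redistancing}\label{sec:nonlin}

Let $\g=\tanh$, with $\g(\pm\infty)=\pm1$, and let $\beta=\g^{-1}$. The nonlinear
scheme of~\cite[Section~5]{CDM} replaces the recursion in~\eqref{eq:scheme} by
\begin{equation}\label{eq:nonlin}
  d^{k+1}=\sd\big[\beta\big(K*\g(d^k)\big)\big].
\end{equation}
No new estimate in time is needed, since $\g(d^k)$ turns out to satisfy~\eqref{eq:H}.
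To return from $\g(d)$ to $d$ we use, in distributional form, the translation argument
of~\cite{Soner}, which is also used in~\cite[Lemma~5.3]{CDM}.

\begin{theorem}\label{th:nonlin}
Theorem~\ref{th:main} also holds for the scheme~\eqref{eq:nonlin}.
\end{theorem}

\begin{proof}
\emph{Step 1: compactness.}
Suppose that $d^k$ is finite and $1$-Lipschitz. Given nodes $i,i'$, let
$\tau=\g(|i-i'|)$. The function
\[
  M(z)=\g(\beta(z)+|i-i'|)=\frac{z+\tau}{1+\tau z}
\]
is concave on $(-1,1)$, and $\g(d^k(i'-j))\le M(\g(d^k(i-j)))$ for all $j$. Jensen's
inequality gives $K*\g(d^k)(i')\le M(K*\g(d^k)(i))$, which means that
$\beta(K*\g(d^k))$ is $1$-Lipschitz. So Lemma~\ref{lem:sd} applies at every step. As
$\g$ is odd, increasing and $1$-Lipschitz, $v^k=\g(d^k)$ satisfies~\eqref{eq:H}.

Let $v$ be given by Proposition~\ref{prop:comp} and set $d=\beta(v)$. Then
\eqref{eq:sandwich} holds for $d^\e$ and $d$ as well. The convergence,
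\eqref{eq:limdist}, the closedness of $E$, and properties (a) and~(c) follow as in
Section~\ref{sec:proof}.

\smallskip
\noindent\emph{Step 2: extinction.}
Suppose that $t_n\to t$ and $d_+(0,t_n)\to+\infty$. Then $v(x,t_n)\to1$ for all $x$,
and \eqref{eq:mod} gives $v(\cdot,s)\ge1-\omega(s-t)>0$ for $0<s-t<1/(8N)$. Hence
$E(s)=\emptyset$, that is, $d(\cdot,s)\equiv+\infty$, for these $s$, and by repetition
for all $s>t$. This proves~(b), and shows that $d_+$ is locally bounded for $t<T^*$.

\smallskip
\noindent\emph{Step 3: the differential inequality.}
For $r\ge0$ consider the open set $\Omega_r=\{d>r,\ 0<t<T^*\}$. By
Proposition~\ref{prop:cons}, $v$ is a distributional supersolution of the heat equation
in $\Omega_0$. Since $d_+$ is a distance function,
\[
  \g(d(x,t)-r)=\inf\{v(x+z,t):z\in\Q^N,\ |z|\le r\}\qquad\text{in }\Omega_r.
\]
The minimum of two supersolutions is a supersolution (Kato's inequality), so by
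monotone convergence $\g(d-r)$ is a supersolution in $\Omega_r$. Its mollifications $f$
satisfy $0\le f<1$ and $|\nabla f|\le1$. As $\beta'>0$ and $\beta''\ge0$ on $[0,1)$,
\[
  (\partial_t-\Delta)\beta(f)=\beta'(f)(\partial_t-\Delta)f-\beta''(f)|\nabla f|^2
  \ge-\beta''(f).
\]
By Step~2, $f$ stays locally away from $1$, and in the limit
\[
  \mu:=\partial_td-\Delta d\ge-\beta''(\g(d-r))\qquad\text{in }\mathcal D'(\Omega_r).
\]
The case $r=0$ shows that $\mu$ is a Radon measure in $\Omega_0$. Fix $\delta>0$ and
use $r=n\delta$ on the Borel set $\Omega_{n\delta}\setminus\Omega_{(n+1)\delta}$, for
$n=0,1,\dots$ Since $\beta''$ is increasing, we get
$\mu\ge-\beta''(\g(\delta))\,dx\,dt$ in all of $\Omega_0$. But $\beta''(0)=0$, so
letting $\delta\to0$ gives $\mu\ge0$, which is~(d).

The set $F$ is treated symmetrically, and Step~3 of Section~\ref{sec:proof} applies
unchanged.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

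\subsection{The time step}
The condition $h\gtrsim\e^2$ is presented in~\cite{CDM} as a limitation due to the
accumulation of redistancing errors. Theorem~\ref{th:main} shows that it is not needed
for convergence. The reason is that the error has a favourable sign on each side of the
interface, as expressed by~\eqref{eq:push}. In the explicit scheme, $\theta\in(0,1]$
may thus depend on $\e$ in any way; the upper bound $h\le\e^2/(2N)$ remains, as it
makes $K$ non-negative. The implicit Euler and discrete heat kernels
of~\cite[Section~6]{CDM} can be used with any $h\to0$. A similar independence of the
two steps was obtained in~\cite{CDMc} for certain crystalline flows, by constructing
discrete barriers.

\subsection{Other redistancing operators}
The proof uses only the conclusions of Lemma~\ref{lem:sd}, and the error $2\sqrt N\e$
in~\eqref{eq:dist} could be replaced by any quantity tending to zero with $\e$. The
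operator need not be monotone or translation invariant, and it may change from one step
to the next. We have not treated the strip-restricted variant
of~\cite[Section~8.1]{CDM} or fast marching methods, and our argument gives no rate of
convergence.

\begin{thebibliography}{99}

\bibitem{AS} L.~Ambrosio and H.~M. Soner, \emph{Level set approach to mean curvature
flow in arbitrary codimension}, J. Differential Geom. \textbf{43} (1996), 693--737.

\bibitem{ACM} G.~Anastasi, F.~Cagnetti and M.~Morini, \emph{Anisotropic Minkowski
flows: well-posedness and asymptotic behaviour}, arXiv:2611.05245 (2026).

\bibitem{CDMc} A.~Chambolle, D.~De Gennaro and M.~Morini, \emph{Discrete-to-continuum
crystalline curvature flows}, arXiv:2403.04725 (2024).

\bibitem{CDM} A.~Chambolle, D.~De Gennaro and M.~Morini, \emph{Elementary discrete
diffusion/redistancing schemes for the mean curvature flow}, arXiv:2506.05946 (2025).

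\bibitem{CMNP} A.~Chambolle, M.~Morini, M.~Novaga and M.~Ponsiglione, \emph{Existence
and uniqueness for anisotropic and crystalline mean curvature flows}, J. Amer. Math.
Soc. \textbf{32} (2019), 779--824.

\bibitem{CMP} A.~Chambolle, M.~Morini and M.~Ponsiglione, \emph{Existence and
uniqueness for a crystalline mean curvature flow}, Comm. Pure Appl. Math. \textbf{70}
(2017), 1084--1114.

\bibitem{ERT} S.~Esedo\=glu, S.~Ruuth and R.~Tsai, \emph{Diffusion generated motion
using signed distance functions}, J. Comput. Phys. \textbf{229} (2010), 1017--1042.

\bibitem{IK} K.~Ishii and M.~Kimura, \emph{Convergence of a threshold-type algorithm
using the signed distance function}, Interfaces Free Bound. \textbf{18} (2016),
479--522.

\bibitem{KN} M.~Kimura and H.~Notsu, \emph{A level set method using the signed distance
function}, Japan J. Indust. Appl. Math. \textbf{19} (2002), 415--446.

\bibitem{MBO} B.~Merriman, J.~Bence and S.~Osher, \emph{Diffusion generated motion by
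mean curvature}, UCLA CAM Report 92-18 (1992).

\bibitem{MY} O.~Misiats and N.~K. Yip, \emph{Convergence of space-time discrete
threshold dynamics to anisotropic motion by mean curvature}, Discrete Contin. Dyn.
Syst. \textbf{36} (2016), 6379--6411.

\bibitem{Soner} H.~M. Soner, \emph{Motion of a set by the curvature of its boundary},
J. Differential Equations \textbf{101} (1993), 313--372.

\end{thebibliography}

\end{document}
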